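\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title[Composition operators on BMOA]{Compactness of composition
operators on BMOA via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Laitila, Nieminen, Saksman and Tylli proved that a weakly compact
composition operator on $\BMOA$ is compact, and that both properties are
equivalent to Smith's condition on the Nevanlinna counting function. We
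give a short proof of their theorem from first principles. Sufficiency
of the condition comes from the maximum principle on a sublevel set of
the symbol, and necessity from testing the operator on one Blaschke
product and its partial products. No earlier compactness criterion is
used, and neither are density estimates, the John--Nirenberg inequality
or basic sequences.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disc, $\T$ for its boundary and
$\norm{\cdot}_2$ for the norm of the Hardy space $H^2$. For $a \in \D$
the map $\sigma_a(z) = (a-z)/(1-\bar{a}z)$ is an automorphism of $\D$
and its own inverse. Given an analytic function $f$ on $\D$, put
\[
   \gamma(f,a) = \norm{f\circ\sigma_a - f(a)}_2,
   \qquad
   \abs{f}_* = \sup_{a\in\D} \gamma(f,a).
\]
The functions with $\abs{f}_* < \infty$ form the Banach space $\BMOA$,
normed by $\norm{f}_* = \abs{f(0)} + \abs{f}_*$, and those with
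$\gamma(f,a) \to 0$ as $\abs{a} \to 1$ form its closed subspace $\VMOA$;
see \cite[Ch.~VI]{Garnett}. Since $\norm{f}_2 \leq \norm{f}_*$, point
evaluations are continuous on $\BMOA$ and its unit ball is a normal
family.

Every analytic self-map $\varphi$ of $\D$ gives a bounded
\emph{composition operator} $C_\varphi f = f\circ\varphi$ on $\BMOA$.
Bourdon, Cima and Matheson \cite{BCM} described the compact ones by
means of Carleson measures. Smith \cite{Smith} found a description in
terms of the symbol alone, which involves the normalized maps
\[
   \varphi_a = \sigma_{\varphi(a)}\circ\varphi\circ\sigma_a,
   \qquad \varphi_a(0) = 0,
\]
and the Nevanlinna counting function
$N(\psi,w) = \sum_{\psi(z)=w} \log(1/\abs{z})$, with preimages repeated
according to multiplicity. His criterion has two parts, namely
\begin{equation}\tag{S1}\label{S1}
   \lim_{\abs{\varphi(a)}\to 1}\, \sup_{0<\abs{w}<1}
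   \abs{w}^2 N(\varphi_a,w) = 0
\end{equation}
and, with $m$ the normalized arc length on $\T$,
\begin{equation}\tag{S2}\label{S2}
   \lim_{t\to 1}\, \sup_{\abs{\varphi(a)}\leq R}
   m\bigl\{ \abs{\varphi\circ\sigma_a} > t \bigr\} = 0
   \quad\text{for each $0<R<1$.}
\end{equation}
Laitila \cite{Laitila} showed that \eqref{S1} can be rewritten as
\begin{equation}\tag{L}\label{L}
   \lim_{\abs{\varphi(a)}\to 1} \norm{\varphi_a}_2 = 0.
\end{equation}
The limits in \eqref{S1} and \eqref{L} stand for
$\lim_{R\to1}\sup_{\abs{\varphi(a)}\geq R}$, and throughout the paper an
empty supremum is zero.

Tjani \cite{Tjani} and the authors of \cite{BCM} asked whether a weakly
compact composition operator on $\VMOA$ has to be compact. Laitila,
Nieminen, Saksman and Tylli answered this question, and discovered that
\eqref{S2} is redundant, by proving the following theorem
\cite[Thm~1]{LNST}.

\begin{theorem}\label{thm:Main}
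For an analytic self-map $\varphi$ of $\D$, each of the statements below
implies the other three:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{it:C} $C_\varphi$ is compact on $\BMOA$.
\item\label{it:W} $C_\varphi$ is weakly compact on $\BMOA$.
\item\label{it:S} Condition \eqref{S1} holds.
\item\label{it:L} Condition \eqref{L} holds.
\end{enumerate}
\end{theorem}

In \cite{LNST} compactness is reached in two stages: a dyadic density
lemma leads from \eqref{L} to \eqref{S2}, and then the results of
Laitila and Smith are quoted. For the converse, copies of $c_0$ are
built inside $\VMOA$ by a method of Le{\u\i}bov \cite{Leibov}, and the
Bessaga--Pe{\l}czy\'nski selection principle is applied to their images.
Later work has supplied essential norm estimates \cite{GLL,LL}, weighted
versions of the theorem \cite{LLN,Norrbo} and an abstract form of the
$c_0$ argument \cite{Perfekt}. Most recently Shi and Zhu \cite{ShiZhu}
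have treated differences of composition operators. Their proof again
uses the density lemma and the $c_0$ construction of \cite{LNST},
together with the John--Nirenberg inequality.

Our purpose is to prove Theorem~\ref{thm:Main} without any of these
tools. We assume only textbook facts: Poisson integrals of $H^2$
functions, the maximum principle, Montel's theorem, Jensen's formula,
the convergence of Blaschke products, and the fact that a closed
subspace of a Banach space is weakly closed.

The main new step is in Section~\ref{sec:Cpt}. The function
$\gamma(F,a)^2 + \abs{F(a)}^2$ is harmonic in $a$. For
$F = f\circ\varphi$ the maximum principle therefore carries an estimate
from the level set $\{\abs{\varphi} = R\}$ to all of
$\{\abs{\varphi} < R\}$, which is the region that \eqref{S2} was
designed to handle. This takes us directly from \eqref{it:L}
to~\eqref{it:C}. Trivially \eqref{it:C} implies~\eqref{it:W}, and in
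Section~\ref{sec:Weak} we return from \eqref{it:W} to \eqref{it:L} with
the help of a Blaschke product. Finally, Section~\ref{sec:Count} derives
the equivalence of \eqref{it:S} and \eqref{it:L} from Jensen's formula.
The remarks are not needed for the proof.

\section{Compactness criterion}
\label{sec:Cpt}

The sufficiency of \eqref{L} is contained in a single inequality, valid
for every symbol.

\begin{theorem}\label{thm:Cpt}
If $\varphi$ is an analytic self-map of $\D$, $f \in \BMOA$ and $0<R<1$,
then
\begin{equation}\label{eq:Key}
   \abs{f\circ\varphi}_*^2
   \leq \max_{\abs{w}\leq R} \abs{f(w)}^2
   + 2\abs{f}_*^2 \sup_{\abs{\varphi(a)}\geq R} \norm{\varphi_a}_2.
\end{equation}
Consequently \eqref{L} implies that $C_\varphi$ is compact on $\BMOA$.
\end{theorem}

Let $P_a(\zeta) = (1-\abs{a}^2)/\abs{\zeta-a}^2$ be the Poisson kernel.
To each $f \in H^2$ we attach the harmonic function
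$u_f(a) = \int_\T \abs{f}^2 P_a\,dm$. A change of variable and the
Poisson formula $f(a) = \int_\T fP_a\,dm$ give the familiar identity
behind the Garsia norm:
\begin{equation}\label{eq:Garsia}
   \gamma(f,a)^2 = \int_\T \abs{f-f(a)}^2 P_a\,dm
   = u_f(a) - \abs{f(a)}^2.
\end{equation}

We draw two lemmas from this identity. The first is a version of
Littlewood's subordination principle. A stronger estimate, with a
constant times $\norm{\varphi_a}_2^2$ in place of
$2\norm{\varphi_a}_2$, is due to Laitila \cite[Prop.~2.3]{Laitila}. The
weaker one is enough here, and it only takes a lower bound for the
Poisson kernel.

\begin{lemma}\label{le:Sub}
For $f \in \BMOA$ and $a \in \D$ we have
$\gamma(f\circ\varphi,a)^2 \leq 2\abs{f}_*^2\,\norm{\varphi_a}_2$. In
particular, $f\circ\varphi \in \BMOA$.
\end{lemma}

\begin{proof}
Let $g = f\circ\sigma_{\varphi(a)} - f(\varphi(a))$, so that
$\norm{g}_2 \leq \abs{f}_*$ and
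$\gamma(f\circ\varphi,a) = \norm{g\circ\varphi_a}_2$. For $w \in \D$ we
have $P_w \geq (1-\abs{w})/(1+\abs{w})$, and
$\norm{g-g(w)}_2 \geq \norm{g}_2$ because $g(0)=0$. Thus
\eqref{eq:Garsia} yields
\[
   u_g(w) - \abs{g(w)}^2
   \geq \frac{1-\abs{w}}{1+\abs{w}}\,\norm{g}_2^2
   \geq (1-2\abs{w})\,\norm{g}_2^2.
\]
As $u_g(0) = \norm{g}_2^2$, this says that
\[
   \abs{g(w)}^2 \leq u_g(w) - u_g(0) + 2\abs{w}\,\norm{g}_2^2.
\]
Substitute $w = \varphi_a(r\zeta)$, where $0<r<1$, and integrate over
$\zeta \in \T$. The function $u_g\circ\varphi_a - u_g(0)$ is harmonic
and vanishes at the origin, so it contributes nothing. Hence
\[
   \int_\T \abs{g(\varphi_a(r\zeta))}^2\,dm(\zeta)
   \leq 2\norm{g}_2^2 \int_\T \abs{\varphi_a(r\zeta)}\,dm(\zeta)
   \leq 2\abs{f}_*^2\,\norm{\varphi_a}_2,
\]
and we let $r \to 1$.
\end{proof}

The second lemma disposes of the points $a$ for which $\varphi(a)$ stays
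away from the boundary. The level set of $\abs{\varphi}$ also appears in
the proof of \cite[Thm~2]{LNST}, where the density lemma serves to
select a suitable point on it. With the maximum principle no selection
is required.

\begin{lemma}\label{le:Max}
For $f \in \BMOA$ and $0<R<1$ we have
\[
   \abs{f\circ\varphi}_*^2
   \leq \max_{\abs{w}\leq R} \abs{f(w)}^2
   + \sup_{\abs{\varphi(a)}\geq R} \gamma(f\circ\varphi,a)^2.
\]
\end{lemma}

\begin{proof}
Put $F = f\circ\varphi$, and call the two terms on the right $M$ and
$S$. It is enough to show that $u_F(a) \leq M+S$ when
$\abs{\varphi(a)} < R$, since $\gamma(F,a)^2 \leq u_F(a)$.

Fix such a point $a$ and let $\abs{a} < r < 1$. Let $h_r$ solve the
Dirichlet problem in the disc $\{\abs{z} < r\}$ with boundary values
$\abs{F}^2$. Since $u_F$ is harmonic and $u_F \geq \abs{F}^2$, we have
$h_r \leq u_F$ on the closed disc. Consider the open set
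\[
   \Omega = \{ z : \abs{z} < r,\ \abs{\varphi(z)} < R \},
\]
which contains $a$. If $z \in \partial\Omega$, then
$\abs{F(z)}^2 \leq M$, and $\abs{z} = r$ or $\abs{\varphi(z)} = R$. In
the first case $h_r(z) = \abs{F(z)}^2 \leq M$. In the second case
\[
   h_r(z) \leq u_F(z) = \abs{F(z)}^2 + \gamma(F,z)^2 \leq M+S.
\]
The maximum principle on $\Omega$ now gives
\[
   \int_\T \abs{F(r\zeta)}^2 P_{a/r}(\zeta)\,dm(\zeta) = h_r(a)
   \leq M+S.
\]
As $r \to 1$ the integral tends to $u_F(a)$, because
$F(r\,\cdot) \to F$ in $L^2(\T)$ and $P_{a/r} \to P_a$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cpt}]
The two lemmas combine to give \eqref{eq:Key}. Assume \eqref{L} and let
$\norm{f_n}_* \leq 1$ for $n \geq 1$. After passing to a subsequence,
$f_n$ converges locally uniformly to an analytic function $f$. The $H^2$
norm is lower semicontinuous under such convergence, so
$\gamma(f,a) \leq \liminf_n \gamma(f_n,a) \leq 1$ for all $a$. Thus
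$f \in \BMOA$ and $\abs{f_n-f}_* \leq 2$. We apply \eqref{eq:Key} to
$f_n-f$ and note that $(f_n-f)(\varphi(0)) \to 0$. The result is
\[
   \limsup_{n\to\infty} \norm{C_\varphi f_n - C_\varphi f}_*^2
   \leq 8 \sup_{\abs{\varphi(a)}\geq R} \norm{\varphi_a}_2
   \qquad (0<R<1).
\]
By \eqref{L} the right-hand side tends to $0$ as $R \to 1$. Hence
$C_\varphi f_n \to C_\varphi f$ in norm, and $C_\varphi$ is compact.
\end{proof}

\begin{remark}
Although \eqref{S2} played no role above, its redundancy
\cite[Thm~2]{LNST} can be read off from \eqref{eq:Key}. Under \eqref{L}
the choice $f(z) = z^n$ gives $\abs{\varphi^n}_* \to 0$, which is the
condition of Wulan, Zheng and Zhu \cite{WZZ}. From there one argues as
in \cite[Sec.~4]{LL}: if $\abs{\varphi(a)} \leq R$, then
\[
   t^{2n}\, m\bigl\{ \abs{\varphi\circ\sigma_a} > t \bigr\}
   \leq \norm{\varphi^n\circ\sigma_a}_2^2
   \leq \abs{\varphi^n}_*^2 + R^{2n},
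\]
and \eqref{S2} follows on letting first $t \to 1$ and then
$n \to \infty$.
\end{remark}

\section{Weak compactness}
\label{sec:Weak}

We turn to the implication from \eqref{it:W} to~\eqref{it:L}. When
\eqref{L} fails, we shall find a closed subspace of $\BMOA$ which
contains the image of every finite Blaschke product but misses the image
of an infinite one. Ruling out weak compactness by means of one function
adapted to a sparse sequence is an old strategy, used by Madigan and
Matheson \cite{MM} on the little Bloch space. Our function is a
\emph{thin} Blaschke product, and we recall the standard construction.

\begin{lemma}\label{le:Thin}
Any sequence in $\D$ whose moduli tend to $1$ has a subsequence $(b_n)$
which is the zero sequence of a Blaschke product $B$ such that the
quotients $Q_n = B/\sigma_{b_n}$ satisfy $\abs{Q_n(b_n)} \to 1$.
\end{lemma}

\begin{proof}
For fixed $b \in \D$ we have
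$\abs{\sigma_w(b)} = \abs{\sigma_b(w)} \to 1$ as $\abs{w} \to 1$. So we
can choose $b_1, b_2, \ldots$ successively in such a way that
$\abs{b_n} \geq 1-2^{-n}$ and
$\abs{\sigma_{b_j}(b_n)} \geq 1-2^{-\max(j,n)}$ for $j \neq n$. Then
$B = \prod_j (\abs{b_j}/b_j)\,\sigma_{b_j}$ converges, and
\[
   \abs{Q_n(b_n)} = \prod_{j\neq n} \abs{\sigma_{b_j}(b_n)}
   \geq 1 - \sum_{j\neq n} 2^{-\max(j,n)} = 1 - n2^{-n}. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:Weak}
If $C_\varphi$ is weakly compact on $\BMOA$, then \eqref{L} holds.
\end{prop}

\begin{proof}
Otherwise there are $c>0$ and points $a_n \in \D$ such that
$\norm{\varphi_{a_n}}_2 \geq c$ and the points $b_n = \varphi(a_n)$
satisfy $\abs{b_n} \to 1$. Passing to a subsequence, we take $B$ and
$Q_n$ as in Lemma~\ref{le:Thin}. Each $\gamma(\cdot,a)$ is a seminorm
dominated by $\norm{\cdot}_*$, so
\[
   Y = \bigl\{ F \in \BMOA : \gamma(F,a_n) \to 0
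   \text{ as } n \to \infty \bigr\}
\]
is a closed, and hence weakly closed, subspace of $\BMOA$.

Let $B_k$ be the $k$th partial product of $B$. By \eqref{eq:Garsia},
$\gamma(F,a)^2 \leq 1-\abs{F(a)}^2$ whenever $\abs{F} \leq 1$. Therefore
$\norm{B_k}_* \leq 2$ and, for each fixed $k$,
\[
   \gamma(B_k\circ\varphi,a_n)^2 \leq 1-\abs{B_k(b_n)}^2 \to 0
   \quad\text{as $n\to\infty$.}
\]
Thus $B_k\circ\varphi \in Y$, and by weak compactness the sequence
$(B_k\circ\varphi)$ has a weak cluster point in $Y$. Since point
evaluations are continuous and $B_k \to B$ pointwise, this cluster point
is $B\circ\varphi$. So $B\circ\varphi \in Y$.

On the other hand, $B(\varphi(a_n)) = 0$, and the factorization
$B = \sigma_{b_n}Q_n$ gives
$B\circ\varphi\circ\sigma_{a_n} = \varphi_{a_n}q_n$ with
$q_n = Q_n\circ\varphi\circ\sigma_{a_n}$. Here $\abs{q_n} \leq 1$ and
$\norm{q_n}_2 \geq \abs{q_n(0)} = \abs{Q_n(b_n)}$. Since
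$xy \geq x+y-1$ for $x,y \in [0,1]$, we get
\[
   \gamma(B\circ\varphi,a_n)^2
   = \int_\T \abs{\varphi_{a_n}}^2\abs{q_n}^2\,dm
   \geq c^2 + \abs{Q_n(b_n)}^2 - 1 \to c^2.
\]
Hence $B\circ\varphi \notin Y$, a contradiction.
\end{proof}

\begin{remark}
(1) Weak compactness was applied only to finite Blaschke products. So
\eqref{L}, and with it compactness on $\BMOA$, already follows if
$C_\varphi$ is weakly compact from the disc algebra, or from $\VMOA$,
into $\BMOA$. In particular, the original question about $\VMOA$ is
answered without identifying $\BMOA$ with the bidual of $\VMOA$.

(2) The longer argument of \cite[Prop.~8]{LNST} shows in addition that a
non-compact $C_\varphi$ fixes a copy of $c_0$. That statement is not
part of Theorem~\ref{thm:Main}, and we do not reprove it.
\end{remark}

\section{The condition on the counting function}
\label{sec:Count}

It remains to compare \eqref{S1} with \eqref{L}. Their equivalence is
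Laitila's observation \cite[Remark~3.3]{Laitila}. To keep the paper
self-contained we prove it in the following quantitative form, using the
classical approach to the counting function through Jensen's formula
(cf.\ \cite[Ch.~10]{Shapiro}).

\begin{prop}\label{prop:Count}
If $\psi$ is an analytic self-map of $\D$ with $\psi(0)=0$, then
\[
   \tfrac{1}{32}\norm{\psi}_2^3
   \leq \sup_{0<\abs{w}<1} \abs{w}^2 N(\psi,w)
   \leq \tfrac{1}{2}\norm{\psi}_2^2.
\]
\end{prop}

\begin{proof}
Call the supremum $s$ and put $t = \norm{\psi}_2$. For $0<\abs{w}<1$ and
$0<r<1$, Jensen's formula for the function $1-\psi/w$ reads
\begin{equation}\label{eq:Jensen}
   \sum_{\psi(z)=w} \log^+\frac{r}{\abs{z}}
   = \int_\T \log\Bigl\lvert 1-\frac{\psi(r\zeta)}{w} \Bigr\rvert
     \,dm(\zeta),
\end{equation}
and the left-hand side increases to $N(\psi,w)$ as $r \to 1$. By the
concavity of the logarithm the right-hand side is at most
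$\log\norm{1-\psi/w}_2$. Since $\psi(0)=0$ and
$\log(1+x^2) \leq \min(x^2,x)$ for $x \geq 0$, we obtain
\begin{equation}\label{eq:NBound}
   N(\psi,w) \leq \frac12 \log\Bigl(1+\frac{t^2}{\abs{w}^2}\Bigr)
   \leq \frac12 \min\Bigl(\frac{t^2}{\abs{w}^2},\frac{t}{\abs{w}}\Bigr).
\end{equation}
The first term of the minimum gives $s \leq t^2/2$.

Let $A$ be the area measure on $\D$, normalized to have mass $1$. For
$z \in \D$ the mean of $\log\abs{1-z/w}$ over the circle
$\abs{w} = \rho$ is $\log^+(\abs{z}/\rho)$, whence
$\int_\D \log\abs{1-z/w}\,dA(w) = \abs{z}^2/2$. Integrating
\eqref{eq:Jensen} in $w$ and letting $r \to 1$, we recover the
Littlewood--Paley identity in the form
$t^2 = 2\int_\D N(\psi,w)\,dA(w)$. Now $N(\psi,w)$ is at most
$s/\abs{w}^2$ by the definition of $s$ and at most $t/(2\abs{w})$ by
\eqref{eq:NBound}, so it is at most the geometric mean of these two
bounds. Therefore
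\[
   t^2 \leq 2\sqrt{st/2}\int_\D \abs{w}^{-3/2}\,dA(w) = 8\sqrt{st/2},
\]
which gives $t^3 \leq 32s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Compact operators are weakly compact, so \eqref{it:C}
implies~\eqref{it:W}. By Proposition~\ref{prop:Weak}, \eqref{it:W}
implies~\eqref{it:L}, and by Theorem~\ref{thm:Cpt}, \eqref{it:L}
implies~\eqref{it:C}. Proposition~\ref{prop:Count} with
$\psi = \varphi_a$ shows that \eqref{it:S} and \eqref{it:L} are
equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM}
P.~S. Bourdon, J.~A. Cima and A.~L. Matheson,
\emph{Compact composition operators on BMOA},
Trans. Amer. Math. Soc. \textbf{351} (1999), 2183--2196.

\bibitem{GLL}
P.~Galindo, J.~Laitila and M.~Lindstr\"om,
\emph{Essential norm estimates for composition operators on BMOA},
J. Funct. Anal. \textbf{265} (2013), 629--643.

\bibitem{Garnett}
J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first edition,
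Springer, New York, 2007.

\bibitem{Laitila}
J.~Laitila, \emph{Weighted composition operators on BMOA},
Comput. Methods Funct. Theory \textbf{9} (2009), 27--46.

\bibitem{LL}
J.~Laitila and M.~Lindstr\"om,
\emph{The essential norm of a weighted composition operator on BMOA},
arXiv:1312.1516.

\bibitem{LLN}
J.~Laitila, M.~Lindstr\"om and D.~Norrbo,
\emph{Compactness and weak compactness of weighted composition operators
on BMOA}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1195--1207.

\bibitem{LNST}
J.~Laitila, P.~J. Nieminen, E.~Saksman and H.-O. Tylli,
\emph{Compact and weakly compact composition operators on BMOA},
Complex Anal. Oper. Theory \textbf{7} (2013), 163--181; arXiv:0912.3487.

\bibitem{Leibov}
M.~V. Le{\u\i}bov, \emph{Subspaces of the VMO space},
J. Soviet Math. \textbf{48} (1990), 536--538.

\bibitem{MM}
K.~Madigan and A.~Matheson,
\emph{Compact composition operators on the Bloch space},
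Trans. Amer. Math. Soc. \textbf{347} (1995), 2679--2687.

\bibitem{Norrbo}
D.~Norrbo, \emph{Compactness and related properties of weighted
composition operators on weighted BMOA spaces}, arXiv:2502.05533.

\bibitem{Perfekt}
K.-M. Perfekt,
\emph{Weak compactness of operators acting on o--O type spaces},
arXiv:1405.0502.

\bibitem{Shapiro}
J.~H. Shapiro, \emph{Composition Operators and Classical Function
Theory}, Springer, New York, 1993.

\bibitem{ShiZhu}
Y.~Shi and X.~Zhu,
\emph{Essential norms of differences of composition operators on BMOA},
arXiv:2612.16960.

\bibitem{Smith}
W.~Smith, \emph{Compactness of composition operators on BMOA},
Proc. Amer. Math. Soc. \textbf{127} (1999), 2715--2725.

\bibitem{Tjani}
M.~Tjani, \emph{Compact composition operators on some M\"obius invariant
Banach spaces}, Ph.D. thesis, Michigan State University, 1996.

\bibitem{WZZ}
H.~Wulan, D.~Zheng and K.~Zhu,
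\emph{Compact composition operators on BMOA and the Bloch space},
Proc. Amer. Math. Soc. \textbf{137} (2009), 3861--3868.

\end{thebibliography}

\end{document}
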